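\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{resaone}{Result A.1}
\newtheorem*{resatwo}{Result A.2}
\newtheorem*{resb}{Result B}

\title{The multipartite information of the free boson can be negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $N$-partite information is the inclusion--exclusion sum of the entanglement entropies of $N$ regions and of their unions. For the vacuum of the free massless scalar field, it has been conjectured to be non-negative for all regions and all $N$. We disprove this for every $N\ge3$ and in every space dimension $d\ge2$. We also show that conditioning on a third region can multiply the mutual information of two balls by an arbitrarily large factor. In the other direction, the R\'enyi version of the conjecture holds for every integer index $n\ge2$ on every ferromagnetic harmonic lattice, because the quantity in question is then the mass of a parity event for random walk loops.
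\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way in which the vacuum of a free scalar field shares its correlations between several regions of space. We begin with the definitions and with what is known.

The entanglement entropy $S(A)$ of a region $A\subset\R^d$ is infinite in the continuum. The mutual information, formally $I(A:B)=S(A)+S(B)-S(A\cup B)$, does make sense when $A$ and $B$ are at positive distance. Writing $A_J=\bigcup_{j\in J}A_j$, one can therefore define the \emph{$N$-partite information}
\begin{equation}\label{IN}
I_N(A_1,\dots,A_N)=\sum_{\emptyset\ne J\subset\{1,\dots,N-1\}}(-1)^{|J|+1}I(A_J:A_N).
\end{equation}
Formally, this is the sum of $(-1)^{|J|+1}S(A_J)$ over all non-empty $J\subset\{1,\dots,N\}$. One always has $I_2\ge0$. For three regions,
\[
I_3(A,B,C)=I(B:C)-I(B:C\mid A),\qquad I(B:C\mid A):=I(A\cup B:C)-I(A:C),
\]
and general principles do not fix the sign.

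This sign is used to tell field theories apart. Hayden, Headrick and Maloney \cite{HHM} showed that the holographic entropy formula forces $I_3\le0$, a property known as monogamy of mutual information. The free scalar field is the standard example of the opposite behaviour, see Casini and Huerta \cite{CH1}. Ag\'on, Bueno and Casini \cite{ABC} computed $I_3$ for three distant balls by the replica method, and found it to be positive for this field in all dimensions. Ag\'on, Bueno, Lasso Andino and Vilar L\'opez \cite{ABLV} treated four distant balls, and carried out lattice computations for $N\le6$ and various shapes. They were led to conjecture \cite[eq.~(12)]{ABLV} that, for the free massless scalar field in $2+1$ dimensions,
\begin{equation}\label{conj}
I_N(A_1,\dots,A_N)\ge0\quad\text{for all $N$ and all regions,}
\end{equation}
and they expected the same in general dimensions. The only indication of the other sign for a scalar vacuum that we know of is numerical, and concerns a strongly massive harmonic chain \cite{BTU}.

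\medbreak
We now describe our results informally. The precise statements are Theorems \ref{main} and \ref{renyi}.

\begin{resaone}
The inequality \eqref{conj} fails for every $N\ge3$ and in every space dimension $d\ge2$. It already fails for regions that are bounded by finitely many spheres.
\end{resaone}

For $N=3$, it cannot be repaired by a multiplicative constant:

\begin{resatwo}
The ratio $I(B:C\mid A)/I(B:C)$ is unbounded, even when $B$ and $C$ are balls.
\end{resatwo}

The mechanism is the following. The quantum mutual information is an average of Shannon informations of classical Gaussian fields, indexed by $s\in[0,1)$. For each of these fields, conditioning on $A$ multiplies the correlation between the origin and infinity by a number $T_A(s)$. These numbers multiply when regions are nested at very different scales. A single region with $|T_A(s)|>1$ for some $s$ can therefore be repeated until it dominates the average. In the plane, the round annulus falls just short of this threshold, and we have to perturb it.

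The second part of the paper shows that the integer R\'enyi entropies, from which the replica method starts, do not see this effect.

\begin{resb}
If the von Neumann entropy is replaced by the R\'enyi entropy of any integer index $n\ge2$, then \eqref{conj} holds on every ferromagnetic harmonic lattice.
\end{resb}

Results A.1 and A.2 are proved in Section \ref{S2}, and Result B in Section \ref{S3}. The two sections can be read independently, and each starts by recalling the material that it uses.

\section{Regions with negative multipartite information}\label{S2}

\subsection{Review on the vacuum state, and statement of Theorem \ref{main}}

Throughout this section, $d\ge2$, $\Delta=(d-1)/2$ and $W=(-\nabla^2)^{1/2}$ on $\R^d$. The operator $W^{-1}$ has kernel $a|x-y|^{-2\Delta}$ for some constant $a>0$. Away from the diagonal, the kernel of $W$ is a multiple of $|x-y|^{-2\Delta-2}$. A \emph{region} is a bounded open set, regions are \emph{separated} if their closures are disjoint, and $\B$ is the open unit ball.

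The vacuum is the centered Gaussian state of the canonical fields $\phi,\pi$ in which $\phi$ has covariance $W^{-1}/2$, $\pi$ has covariance $W/2$, and the symmetrized cross-covariance vanishes. If $V$ is a finite-dimensional space of real test functions, then the operators $\phi(f),\pi(f)$ for $f\in V$ form finitely many bosonic modes. Let $S(V)$ be the von Neumann entropy of their state. For separated regions,
\begin{equation}\label{defI}
I(A:B)=\sup\big\{S(V)+S(V')-S(V\oplus V')\ :\ V\subset C_c^\infty(A),\ V'\subset C_c^\infty(B)\big\}.
\end{equation}
Since relative entropy is continuous along increasing nets of subalgebras \cite[Chapter 5]{OP}, this is the usual definition, as Araki's relative entropy of the vacuum with respect to the product of its restrictions to $A$ and $B$. We will only use \eqref{defI}, and we will check that it is finite.

\begin{theorem}\label{main}
Let $d\ge2$.
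\begin{enumerate}
\item For every $N\ge3$, there exist separated regions $A_1,\dots,A_N$ in $\R^d$, each bounded by finitely many disjoint spheres, such that $I_N(A_1,\dots,A_N)<0$.
\item For every $\lambda>0$, there exist two balls $B,C$ and a region $A$ of this type, all separated, such that $I(B:C\mid A)>\lambda\, I(B:C)$.
\end{enumerate}
\end{theorem}

The proof has the following steps.
\begin{enumerate}
\item We write $I$ as an integral of classical informations over $s\in[0,1)$ (Section \ref{classical}).
\item The classical fields degenerate as $s\to1$. We show that multipole expansions are almost insensitive to this (Section \ref{uniform}).
\item We deduce the asymptotics of $I(B:C\mid A)$ for small $B$ and distant $C$ in terms of $T_A(s)$, and show that $T_A(s)$ is multiplicative (Section \ref{transm}).
\item We construct a region with $|T_A(s)|>1$ (Sections \ref{dual} and \ref{ampl}).
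\item We split $B$ into $N-2$ finely interlaced pieces and conclude (Section \ref{concl}).
\end{enumerate}

\subsection{A family of classical Gaussian fields}\label{classical}

Let $\cH=\dot H^{-1/2}(\R^d)\oplus\dot H^{1/2}(\R^d)$ be the real Hilbert space of pairs $\xi=(f,g)$ with $W^{-1/2}f$ and $W^{1/2}g$ in $L^2$. For $s\in[0,1)$, we equip it with the scalar product
\[
\ip{\xi}{\xi'}_s=\ip{f}{W^{-1}f'}+\ip{g}{Wg'}+s\ip{f}{g'}+s\ip{g}{f'}.
\]
We always write $s=\tanh u$ and $M=\cosh u=(1-s^2)^{-1/2}$. Completing the square gives
\begin{equation}\label{equiv}
\max\big(\|f\|_{\dot H^{-1/2}},\|g\|_{\dot H^{1/2}}\big)\le M\|\xi\|_s,\qquad \|\xi\|_s\le\sqrt2\,\|\xi\|_0 .
\end{equation}
Note also that $\int_0^1M\,\mathbf 1_{M\ge y}\,ds=O(1/y)$ for $y\ge1$. The constants in $O(\cdot)$ and $\lesssim$ will not depend on $s$.

Let $H(A)$ be the closure of $C_c^\infty(A)\oplus C_c^\infty(A)$ in $\cH$. We will use the following standard facts, valid for $d\ge2$. Multiplication by a test function is bounded on $\cH$. Translations, the dilations and the Kelvin transform
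\[
U_\rho\xi=\big(\rho^{-\Delta-1}f(\cdot/\rho),\ \rho^{-\Delta}g(\cdot/\rho)\big),\qquad
\cK\xi(x)=\big(|x|^{-2\Delta-2}f(x^*),\ |x|^{-2\Delta}g(x^*)\big),
\]
where $x^*=x/|x|^2$, are unitary for every $s$.

Consider the classical centered Gaussian process indexed by $\cH$ with covariance $\ip{\cdot}{\cdot}_s$. Let $J_s(A:B)$ be the Shannon mutual information between its restrictions to $H(A)$ and $H(B)$. By the Gelfand--Yaglom formula \cite{GY},
\begin{equation}\label{GYf}
J_s(A:B)=-\frac12\sum_j\log(1-\sigma_j^2),
\end{equation}
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of the bilinear form $\ip{\cdot}{\cdot}_s$ on $H(A)\times H(B)$. The conditional information $J_s(B:C\mid A)$ is given by the same formula for the spaces $(1-P)H(B)$ and $(1-P)H(C)$, where $P$ is the $s$-orthogonal projection onto $H(A)$.

\begin{lemma}\label{average}
For separated regions, $I(A:B)=\int_0^1J_s(A:B)\,ds$ and $J_s(A:B)\lesssim M$. In particular, $I(A:B)$ is finite.
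\end{lemma}

\begin{proof}
Take an $L^2$-orthonormal basis $(f_i)$ of $V$. Let $X$ and $Y$ be the matrices with entries $\ip{f_i}{W^{-1}f_j}$ and $\ip{f_i}{Wf_j}$, and let $\nu_j^2\ge1$ be the eigenvalues of $XY$. Then $S(V)$ is the sum over $\nu=\nu_j$ of
\[
\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2=\log\frac e2+\frac12\int_0^1\log(\nu^2-s^2)\,ds .
\]
(This integral form of the entropy of a Gaussian state is known, see for instance \cite{RRBLT}.) The product $\prod_j(\nu_j^2-s^2)=\det(XY-s^2)$ is the Gram determinant of the vectors $(f_i,0),(0,f_i)$ for $\ip\cdot\cdot_s$. This proves the identity for finitely many modes. The general case follows by monotone convergence, along increasing sequences of spaces $V,V'$ whose unions are dense for both Sobolev norms.

For the bound, multiply by a test function equal to $1$ on $A$ and to $0$ on $B$. With \eqref{equiv}, this gives $\|\xi\|_s\lesssim M\|\xi-\eta\|_s$ for $\xi\in H(A)$ and $\eta\in H(B)$, so that $1-\sigma_1^2\gtrsim M^{-2}$. On $H(A)\times H(B)$, the form does not depend on $s$ and has a smooth kernel. Its singular values for $s=0$ therefore decay faster than any power, and \eqref{equiv} gives $\sigma_j\lesssim M^2j^{-4}$. Hence \eqref{GYf} is $O(M^{1/2}\log(2M))$.
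\end{proof}

\subsection{Multipole estimates near $s=1$}\label{uniform}

The loss of a factor $M$ in \eqref{equiv} is too large for the integration over $s$. The next lemma shows that multipole moments lose much less. Let $\cH^r$ be the space of all $\xi\in\cH$ that vanish on $r\B$.

\begin{lemma}\label{moments}
Fix a region $B$, $r>0$, a multi-index $\alpha$ and $\eps>0$. Then
\begin{align*}
|\partial^\alpha W^{-1}f(0)|+|\partial^\alpha Wg(0)|&\lesssim M^\eps\|\xi\|_s&&\text{for }\xi\in\cH^r,\\
|\ip{f}{x^\alpha}|+|\ip{g}{x^\alpha}|&\lesssim M^\eps\|\xi\|_s&&\text{for }\xi\in H(B).
\end{align*}
\end{lemma}

\begin{proof}
Let $\|\xi\|_s=1$. If a test function $\psi$ is supported away from the support of $\xi$, then
\begin{equation}\label{free}
\ip{W^{-1}f}{\psi}=\ip{\xi}{(\psi,0)}_s\quad\text{and}\quad\ip{Wg}{\psi}=\ip{\xi}{(0,\psi)}_s .
\end{equation}
These are at most $\|\psi\|_{\dot H^{-1/2}}$ and $\|\psi\|_{\dot H^{1/2}}$ in absolute value, with no factor $M$. We claim that for every integer $n>|\alpha|$ and all $R\ge R_0$, each of the four quantities in the lemma is
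\[
O\big(R^{|\alpha|+d}+MR^{|\alpha|-n}\big).
\]
The lemma follows by taking $R=R_0M^{\eps/(|\alpha|+d)}$ and $n$ large.

For the first line, choose $\psi\in C_c^\infty(\frac r2\B)$ with $\ip{\psi}{x^\beta}=\alpha!\,\mathbf 1_{\beta=\alpha}$ for $|\beta|<n$, and put $\psi_R=R^{d+|\alpha|}\psi(R\,\cdot)$. Let $v$ be $W^{-1}f$ or $Wg$. By \eqref{equiv}, its $C^n$ norm on $\frac r2\B$ is $O(M)$. Taylor's formula gives $\partial^\alpha v(0)=\ip{v}{\psi_R}+O(MR^{|\alpha|-n})$, and \eqref{free} bounds the first term by $O(R^{|\alpha|+d})$.

For the second line, choose $\psi\in C_c^\infty(\{1<|y|<2\})$ with $\partial^\beta W^{\mp1}\psi(0)=\alpha!\,\mathbf 1_{\beta=\alpha}$ for $|\beta|<n$. This is possible because the derivatives of the kernel of $W^{\mp1}$ are linearly independent on this shell. Indeed, if $p(\partial)$ annihilates the kernel there, then it does so on $\R^d\setminus\{0\}$ by analyticity. Thus $p(ik)|k|^{\mp1}$ is a polynomial in $k$, which forces $p=0$. Now put $\psi_R=R^{|\alpha|\mp1}\psi(\cdot/R)$. On a fixed ball containing $\overline B$, we have $W^{\mp1}\psi_R=x^\alpha+O(R^{|\alpha|-n})$ in $C^1$ norm. We pair this with $f$ (upper sign) or $g$ (lower sign), and use \eqref{free} for the main term and \eqref{equiv} for the error.
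\end{proof}

For a region $A$ and $x\notin\overline A$, define two continuous linear forms on $H(A)$, the total charge and the potential at $x$:
\[
m(\xi)=\sqrt a\int f,\qquad m_x(\xi)=\sqrt a\int\frac{f(y)}{|x-y|^{2\Delta}}\,dy=\frac{W^{-1}f(x)}{\sqrt a}.
\]
The form $m_0$ is also defined on $\cH^r$. Changes of variables give
\begin{equation}\label{cov}
m\circ U_\rho=\rho^\Delta m,\qquad m_0\circ U_\rho=\rho^{-\Delta}m_0,\qquad m\circ\cK=m_0,\qquad m_{x^*}\circ\cK=|x|^{2\Delta}m_x .
\end{equation}

\begin{lemma}\label{rankone}
Fix a region $B$ and $r,k,\eps>0$. For all small $\rho$ and all $s$ with $M\le\rho^{-k}$, the bilinear form
\[
(\xi,\eta)\mapsto\ip{U_\rho\xi}{\eta}_s-\rho^\Delta m(\xi)\,m_0(\eta)\qquad\text{on }H(B)\times\cH^r
\]
has Hilbert--Schmidt norm $O(M^\eps\rho^{\Delta+1})$ with respect to $\|\cdot\|_s$.
\end{lemma}

\begin{proof}
If $\xi=(f,g)$ and $\eta=(f',g')$, then
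\[
\ip{U_\rho\xi}{\eta}_s=\rho^\Delta\int f(x)\,(W^{-1}f')(\rho x)\,dx+\rho^{\Delta+1}\int g(x)\,(Wg')(\rho x)\,dx .
\]
Expand $W^{-1}f'$ and $Wg'$ at the origin up to an order $n\ge2k+1$. The first term is $\rho^\Delta m(\xi)m_0(\eta)$. The other terms have rank one, and have norm $O(M^\eps\rho^{\Delta+1})$ by Lemma \ref{moments}. As functions of $x$, the Taylor remainders are $O(\rho^n\|\eta\|_0)$ in every $C^j$ norm near $\overline B$. Their contribution thus has Hilbert--Schmidt norm $O(\rho^{\Delta+n})$ for $\|\cdot\|_0$, and $O(M^2\rho^{\Delta+n})=O(\rho^{\Delta+1})$ for $\|\cdot\|_s$.
\end{proof}

\subsection{The transmission coefficient}\label{transm}

If $\ell,\ell'$ are continuous linear forms on $H(A)$, let $(\ell,\ell')_A$ denote the $s$-scalar product of the vectors of $H(A)$ that represent them. We define
\[
c_A(s)=(m,m)_A,\qquad c_A^*(s)=(m_0,m_0)_A,\qquad T_A(s)=1-(m,m_0)_A,
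\]
the last two when $0\notin\overline A$. In particular, $T_\emptyset=1$. These functions are continuous on $[0,1)$ by \eqref{equiv}, and they are $O(M^\eps)$ for every $\eps>0$ by Lemma \ref{moments}. We have
\begin{equation}\label{var}
c_A(s)=\sup_{\xi\in H(A)}\big(2m(\xi)-\|\xi\|_s^2\big).
\end{equation}
Restricting to $g=0$ shows that $c_A(s)\ge c_A(0)>0$ when $A\neq\emptyset$, and the same holds for $c^*_A$.

\begin{proposition}\label{asym}
Let $A,B,C$ be regions with $0\notin\overline A\cup\overline C$, where $A$ may be empty. Then
\[
\lim_{\rho\to0}\rho^{-4\Delta}\,I(\rho B:\rho^{-1}C\mid A)=\frac12\int_0^1c_B(s)\,c_C^*(s)\,T_A(s)^2\,ds .
\]
\end{proposition}

For $A=\emptyset$, this is a form of the long-distance law known in the physics literature, see \cite{Cardy,AF,Shiba}.

\begin{proof}
By Lemma \ref{average}, we have to integrate $J_s:=J_s(\rho B:\rho^{-1}C\mid A)$. Let $k=4\Delta+1$, and let $B_0$ be a ball around the origin that is separated from $C$. By monotonicity and scale invariance, for small $\rho$,
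\[
0\le J_s\le J_s(\rho A\cup\rho^2B:C)\le J_s(B_0:C)\lesssim M .
\]
The values of $s$ with $M>\rho^{-k}$ therefore contribute $O(\rho^k)=o(\rho^{4\Delta})$.

Suppose now that $M\le\rho^{-k}$. Let $P$ be the projection onto $H(A)$, and let $e,e_0\in H(A)$ represent $m,m_0$. We apply Lemma \ref{rankone} to the pairs $(B,A)$ and $(A,C)$, and with $\rho^2$ in place of $\rho$ to $(B,C)$. For $\xi\in H(B)$ and $\eta\in H(C)$, this gives
\begin{align*}
PU_\rho\xi&=\rho^\Delta m(\xi)\,e_0+O(M^\eps\rho^{\Delta+1}),\\
PU_{1/\rho}\eta&=\rho^\Delta m_0(\eta)\,e+O(M^\eps\rho^{\Delta+1}),\\
\ip{U_\rho\xi}{U_{1/\rho}\eta}_s&=\rho^{2\Delta}m(\xi)m_0(\eta)+O(M^\eps\rho^{2\Delta+2}).
\end{align*}
The errors are in Hilbert--Schmidt norm. Here and below, $\eps$ is arbitrarily small and may change from line to line. It follows that
\[
\ip{(1-P)U_\rho\xi}{(1-P)U_{1/\rho}\eta}_s=\rho^{2\Delta}\,T_A(s)\,m(\xi)m_0(\eta)+O(M^\eps\rho^{2\Delta+1}),
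\]
and that $1-P$ changes the norms of $U_\rho\xi$ and $U_{1/\rho}\eta$ by factors $1+O(M^\eps\rho^{2\Delta})$. Since $2\Delta\ge1$, formula \eqref{GYf} yields
\[
\rho^{-4\Delta}J_s=\tfrac12\,c_B(s)\,c_C^*(s)\,T_A(s)^2+O(M^\eps\rho).
\]
For $\eps<1/k$, the error tends to zero uniformly on $\{M\le\rho^{-k}\}$, and the main term is integrable on $[0,1)$.
\end{proof}

\begin{lemma}\label{mult}
If $0\notin\overline A\cup\overline{A'}$, then $T_{A\cup RA'}(s)\to T_A(s)\,T_{A'}(s)$ as $R\to\infty$, locally uniformly in $s\in[0,1)$.
\end{lemma}

\begin{proof}
Identify $H(A)\oplus H(A')$ with $H(A\cup RA')$ through $(\xi,\xi')\mapsto\xi+U_R\xi'$. The Gram operator is then $1+\Gamma$, where $\Gamma$ is off-diagonal. By Lemma \ref{rankone}, $\Gamma$ is given by the form
\[
\ip{\xi}{U_R\xi'}_s=R^{-\Delta}m(\xi)m_0(\xi')+O(R^{-\Delta-1}).
\]
By \eqref{cov}, the forms $m$ and $m_0$ become $m\oplus R^\Delta m$ and $m_0\oplus R^{-\Delta}m_0$. Put $b=(m,m_0)_A$ and $b'=(m,m_0)_{A'}$. Since $(1+\Gamma)^{-1}=1-\Gamma+O(R^{-2\Delta})$, we get
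\[
(m,m_0)_{A\cup RA'}=b+b'-bb'+O(R^{-1}+R^{-\Delta}).\qedhere
\]
\end{proof}

\subsection{Passing to the complement}\label{dual}

Our goal in this section and the next one is the following statement.

\begin{proposition}\label{amplifier}
For every $d\ge2$, there exist $s\in(0,1)$ and a region $A$, bounded by finitely many disjoint spheres and with $0\notin\overline A$, such that $|T_A(s)|>1$.
\end{proposition}

We first reduce this to a question about finite unions of balls. For a test function $\varphi$, define the linear form
\[
\ell_\varphi(f,g)=\frac{\ip\varphi g}{M\sqrt a}.
\]

\begin{lemma}\label{criterion}
Let $D\ni0$ be a finite union of separated balls, and let $\varphi\in C_c^\infty(D\setminus\{0\})$ be a probability density. If $|(\ell_\varphi,m)_D|>1$ for some $s$, then the conclusion of Proposition \ref{amplifier} holds for this $s$.
\end{lemma}

\begin{proof}
Let $D^*$ be the image of $D$ under inversion; it contains a neighbourhood of infinity. For small $\rho$, let $A$ be the complement of the closure of $\rho D\cup D^*$. This is a region bounded by finitely many disjoint spheres. Let $P$ be the projection onto $H(A)$.

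For $\zeta=(f,g)$, put
\[
\hat\zeta=M\,\big(-sf-Wg,\ W^{-1}f+sg\big).
\]
Expanding the squares shows that $\zeta\mapsto\hat\zeta$ is unitary for $\ip\cdot\cdot_s$. By definition of the scalar product, $\zeta$ is orthogonal to $H(A)$ if and only if $\hat\zeta$ vanishes on $A$. Moreover, $\ip{(f_0,0)}{\zeta}_s=\sqrt a\,\ell_{f_0}(\hat\zeta)$ for every test function $f_0$. Consequently,
\begin{equation}\label{dualcov}
\ip{(1-P)(f_0,0)}{(1-P)(f_1,0)}_s=a\,(\ell_{f_0},\ell_{f_1})_{\mathcal V},
\end{equation}
where the last scalar product is that of linear forms on $\mathcal V=\{\xi\in\cH:\xi=0\text{ on }A\}$. We have $\mathcal V=U_\rho H(D)+\cK H(D)$. To see this, separate the components of the support with smooth cutoffs. Then note that an element of $\cH$ supported in a closed ball can be approximated by test functions in the open ball, by shrinking and mollifying.

Take $(f_0,0)=U_\rho(\varphi,0)$ and $(f_1,0)=\cK(\varphi,0)$, and identify $H(D)\oplus H(D)$ with $\mathcal V$ through $(\xi,\xi')\mapsto U_\rho\xi+\cK\xi'$. The forms $\ell_{f_0}$ and $\ell_{f_1}$ become $\ell_\varphi\oplus0$ and $0\oplus\ell_\varphi$. By Lemma \ref{rankone} and \eqref{cov}, the off-diagonal part of the Gram operator is
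\[
\ip{U_\rho\xi}{\cK\xi'}_s=\rho^\Delta m(\xi)m(\xi')+O(\rho^{\Delta+1}).
\]
As in Lemma \ref{mult}, we find that \eqref{dualcov} is equal to $-a\rho^\Delta\big((\ell_\varphi,m)_D^2+o(1)\big)$ as $\rho\to0$. On the other hand, $\ip{(f_0,0)}{(f_1,0)}_s=a\rho^\Delta(1+o(1))$. We fix $\rho$ so small that the former is larger than the latter in absolute value.

These two covariances are the integrals of $a|x-y|^{-2\Delta}f_0(x)f_1(y)\ge0$ against
\[
T_A(x,y):=1-|x-y|^{2\Delta}(m_x,m_y)_A
\]
and against $1$, respectively. Hence $|T_A(x,y)|>1$ for some distinct $x,y\notin\overline A$. Translate so that $y=0$, and put $A'=A^*-x^*$. This is a region of the required type, and $T_{A'}(s)=T_A(x,0)$ by \eqref{cov}.
\end{proof}

\subsection{Proof of Proposition \ref{amplifier}}\label{ampl}

\subsubsection{The ball}
We use the classical description of the vacuum in a ball by means of hyperbolic space (see \cite{HL,CH2}), in the following form.

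View $\B$ as $\Hy^d$, with conformal factor $\Omega=2/(1-|x|^2)$, and let $\tau=(-\nabla^2_{\Hy^d}-\Delta^2)^{1/2}$. For $f,g$ supported in $\B$, put $F=\Omega^{-\Delta-1}f$ and $G=\Omega^{-\Delta}g$, so that $\ip fg$ is the scalar product of $F$ and $G$ in $L^2(\Hy^d)$. Functions on the exterior of $\B$ are treated in the same way after applying $\cK$. The upper half-space of $\R^{d+1}$ is conformally equivalent to $\Hy^d\times(0,\pi)$. The two faces correspond to $\B$ and to its exterior, and their common edge has capacity zero. Harmonic functions become solutions of $\partial_\theta^2V=\tau^2V$. Since $W$ is the Dirichlet-to-Neumann operator of the half-space, $W$ and $W^{-1}$ become
\[
\frac{\tau}{\sinh\pi\tau}\begin{pmatrix}\cosh\pi\tau&-1\\-1&\cosh\pi\tau\end{pmatrix}
\qquad\text{and}\qquad
\frac1{\tau\sinh\pi\tau}\begin{pmatrix}\cosh\pi\tau&1\\1&\cosh\pi\tau\end{pmatrix}.
\]
Thus $H(\B)$ is the space of pairs $(F,G)$ of finite norm for the Gram operator
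\begin{equation}\label{gram}
\begin{pmatrix}\tau^{-1}\coth\pi\tau&s\\ s&\tau\coth\pi\tau\end{pmatrix}.
\end{equation}
The determinant of this matrix is $\Theta/(M\sinh\pi\tau)^2$, where
\[
\Theta=M^2+\sinh^2\pi\tau=\cosh(\pi\tau-u)\cosh(\pi\tau+u).
\]
The off-diagonal entry of $W^{-1}$ gives the potential outside the ball. With $\kappa=2^\Delta/\sqrt a$ and $|z|>1$,
\begin{equation}\label{mz}
m_z(\xi)=\frac{\kappa}{(|z|^2-1)^\Delta}\big[(\tau\sinh\pi\tau)^{-1}F\big](z^*),\qquad
m(\xi)=\kappa\big[(\tau\sinh\pi\tau)^{-1}F\big](0).
\end{equation}

Let $\delta$ be the Dirac mass at $0\in\Hy^d$, and let $\Phi_\tau(\varrho)$ be the spherical function. Recall (see \cite{Hel}) that $|\Phi_\tau|\le1$, that $\Phi_\tau(\varrho)=1+O(\varrho^2(1+\tau^2))$, and that the Plancherel density is proportional to $\tau\sinh(\pi\tau)|\Gamma(\Delta+i\tau)|^2$. If $F=\kappa\,h(\tau)\delta$ for some function $h$, then \eqref{mz} therefore reads
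\[
m_z(\xi)=\frac1{(|z|^2-1)^\Delta}\int_0^\infty h(\tau)\Phi_\tau(\varrho)w(\tau)\,d\tau,\qquad m(\xi)=\int_0^\infty h(\tau)w(\tau)\,d\tau .
\]
Here $\varrho=\log\frac{|z|+1}{|z|-1}$ is the hyperbolic distance from $0$ to $z^*$, and $w$ is a multiple of $|\Gamma(\Delta+i\tau)|^2$. Letting $f$ tend to the point mass $a^{-1/2}$ at the origin, which corresponds to $h=1$, shows that $w$ is a probability density.

Let $\varphi$ be a radial probability density supported in $\{r/2<|x|<r\}$, obtained by scaling a fixed one. Then $\ell_\varphi(\xi)=\kappa M^{-1}\ip{G}{\hat\varphi(\tau)\delta}$, where $\hat\varphi(\tau)$ is the average of $(1-|x|^2)^{-\Delta}\Phi_\tau$ with respect to $\varphi$. For $r\le1/2$, the function $\hat\varphi$ is uniformly bounded and
\begin{equation}\label{phihat}
\hat\varphi(\tau)=1+O\big(r^2(1+\tau^2)\big).
\end{equation}
Inverting \eqref{gram}, we see that the vectors of $H(\B)$ representing $m$ and $\ell_\varphi$ have $h=M^2\cosh(\pi\tau)/\Theta$ and $h=-\sinh u\,\sinh^2(\pi\tau)\,\hat\varphi/\Theta$ respectively. Hence
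\begin{align}
(\ell_\varphi,m)_\B&=-\sinh u\int_0^\infty\frac{\sinh^2\pi\tau}{\Theta}\,\hat\varphi\,w\,d\tau,\label{f1}\\
(\ell_\varphi,m_z)_\B&=-\frac{\sinh u}{(|z|^2-1)^\Delta}\int_0^\infty\frac{\sinh^2\pi\tau}{\Theta}\,\hat\varphi\,\Phi_\tau(\varrho)\,w\,d\tau,\label{f2}\\
(m,m_z)_\B&=\frac{M^2}{(|z|^2-1)^\Delta}\int_0^\infty\frac{\cosh\pi\tau}{\Theta}\,\Phi_\tau(\varrho)\,w\,d\tau.\label{f3}
\end{align}

\subsubsection{The case $d\ge3$}
By Stirling's formula, $w(\tau)$ is of order $\tau^{d-2}e^{-\pi\tau}$ for large $\tau$. If $\hat\varphi$ is replaced by $1$, the integrand in \eqref{f1} is non-negative, and the range $|\pi\tau-u|\le1$ shows that the right-hand side is $\gtrsim u^{d-2}$ in absolute value. We fix a large $u$, and then let $r\to0$ using dominated convergence. Lemma \ref{criterion} applies with $D=\B$.

\subsubsection{The case $d=2$}
Now $\Delta=1/2$ and $w=2/\cosh\pi\tau$. For every bounded even function $v$,
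\begin{equation}\label{sech}
\sinh u\int_0^\infty\frac{\sinh^2\pi\tau}{\Theta}\,v\,w\,d\tau=\int_\R\frac{\tanh(\pi\tau)\,v(\tau)}{\cosh(\pi\tau-u)}\,d\tau .
\end{equation}
Note that $1/\cosh(\pi\tau-u)$ is a probability density on $\R$, centered at $t:=u/\pi$. For $v=1$, the right-hand side is thus smaller than $1$, but only by $O(e^{-u})$. We will recover this deficit by adding to $\B$ a small and distant disc.

Let $u\to\infty$. We take $r=M^{-1/2}$, and we choose $z$ such that $\varrho=3/(2t)$, so that $|z|\sim4t/3$. By \eqref{phihat}, \eqref{f1} and \eqref{sech},
\begin{equation}\label{almost}
(\ell_\varphi,m)_\B=-1+O(t^2r^2).
\end{equation}
Put $\alpha=(m,m_z)_\B$ and $\beta=(\ell_\varphi,m_z)_\B$. As $\varrho\to0$, $\Phi_{y/\varrho}(\varrho)$ converges locally uniformly to the Bessel function $\mathsf J_0(y)$. Hence \eqref{f2} and \eqref{sech} give $|z|\beta\to-\mathsf J_0(3/2)$. In \eqref{f3}, we substitute $\tau=y/\varrho$. The factor $M^2/\Theta$ then tends to $\mathbf 1_{y<3/2}$ almost everywhere, and it is dominated by a multiple of $e^{-y}$. Since $\mathsf J_0(y)\ge1-y^2/4$, we obtain
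\begin{equation}\label{ab}
\lim_{u\to\infty}\alpha=\int_0^{3/2}\mathsf J_0(y)\,dy\ge\frac{39}{32},\qquad\lim_{u\to\infty}|z|\beta\le-\frac7{16}.
\end{equation}

Let $E$ be the disc with center $z$ and radius $r$, let $D=\B\cup E$, and let $P$ be the projection onto $H(\B)$. Then $H(D)$ is the orthogonal sum of $H(\B)$ and $(1-P)H(E)$. Let $e_z\in H(\B)$ represent $m_z$. All elements of $H(\B)$ vanish on the unit disc around $z$, so Lemmas \ref{moments} and \ref{rankone} can be used around $z$ with constants that do not depend on $z$. They give $\|e_z\|_s\lesssim M^\eps$ and
\[
P\eta=m(\eta)\,e_z+O(M^\eps r^{3/2})\|\eta\|_s\qquad\text{for }\eta\in H(E).
\]
We also have $c_E(s)=r\,c_\B(s)$ and $1\lesssim c_\B(s)\lesssim M^\eps$. By \eqref{equiv}, the norm of $\ell_\varphi$ is $O(\|\varphi\|_{\dot H^{-1/2}})=O(r^{-1/2})$, and $\ell_\varphi$ vanishes on $H(E)$. Therefore, for $\eta\in H(E)$ with $\|\eta\|_s=1$,
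\begin{align*}
\ell_\varphi((1-P)\eta)&=-\beta\,m(\eta)+O(M^\eps r),\\
m((1-P)\eta)&=(1-\alpha)\,m(\eta)+O(M^\eps r^{3/2}),\\
\|(1-P)\eta\|_s&=1+O(M^\eps r).
\end{align*}
Adding the contributions of the two orthogonal subspaces and using \eqref{almost}, we get
\[
(\ell_\varphi,m)_D=-1-\beta(1-\alpha)\,r\,c_\B(s)+O(M^\eps r^{3/2}).
\]
By \eqref{ab}, $\beta(1-\alpha)\,r\,c_\B(s)\gtrsim r/t$. For $\eps<1/4$, this is much larger than the error term. Hence $(\ell_\varphi,m)_D<-1$ for large $u$, and Lemma \ref{criterion} applies. \qed

\subsection{Concluding the proof of Theorem \ref{main}}\label{concl}

By Proposition \ref{amplifier} and continuity, there is a region for which $|T_A|>1$ on a compact interval $[s_1,s_2]\subset(0,1)$ with $s_1<s_2$. Applying Lemma \ref{mult} repeatedly, we obtain regions $A$, still bounded by finitely many disjoint spheres, for which $\min_{[s_1,s_2]}|T_A|$ is as large as we wish. Fix a ball $C$ with $0\notin\overline C$. Part (2) of the theorem follows from Proposition \ref{asym}, applied with $B=\B$ both to such a region and to the empty set.

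For part (1), we fix such an $A$ with
\begin{equation}\label{neg}
\int_0^1c_C^*(s)\big(1-T_A(s)^2\big)\,ds<0 .
\end{equation}
Let $p=N-2$. For $1\le j\le p$ and $n\ge1$, let $B_j^n$ be the set of $x\in\B$ such that the fractional part of $n|x|$ lies in $\big(\frac{2j-1}{2p+1},\frac{2j}{2p+1}\big)$. For given $n$, these are $p$ separated unions of concentric shells.

\begin{lemma}\label{stripes}
For every non-empty $J\subset\{1,\dots,p\}$ and every $s$, one has $c_{B_J^n}(s)\to c_\B(0)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The indicator function of $B^n_J$ converges weakly in $L^2(\B)$ to the constant $\theta=|J|/(2p+1)\in(0,1)$. If $f\in C_c^\infty(\B)$, then $f_n=\theta^{-1}f\,\mathbf 1_{B^n_J}$ converges to $f$ weakly in $L^2(\B)$, and hence strongly in $\dot H^{-1/2}$. Testing \eqref{var} with $(f_n,0)\in H(B_J^n)$ gives $\liminf c_{B^n_J}(s)\ge c_\B(0)$.

Conversely, the maximizers $(f_n,g_n)$ in \eqref{var} are bounded in $H(\B)$. Let $(f,g)$ be a weak limit point. By Rellich's theorem, $g_n\to g$ in $L^2$ along the subsequence. Since $g_n=g_n\mathbf 1_{B_J^n}$, we get $g=\theta g$, so that $g=0$. By weak lower semicontinuity of the norm, the upper limit of $c_{B^n_J}(s)$ along this subsequence is at most $2m(f,0)-\|(f,0)\|_0^2\le c_\B(0)$.
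\end{proof}

Grouping the terms of \eqref{IN} in pairs gives
\[
I_N(\rho B_1^n,\dots,\rho B_p^n,A,\rho^{-1}C)=\sum_{J\ne\emptyset}(-1)^{|J|+1}\Big[I(\rho B_J^n:\rho^{-1}C)-I(\rho B^n_J:\rho^{-1}C\mid A)\Big].
\]
We divide by $\rho^{4\Delta}$, let $\rho\to0$ using Proposition \ref{asym}, and then let $n\to\infty$ using Lemma \ref{stripes}. Dominated convergence applies because $c_{B^n_J}\le c_\B$. Since $\sum_{J\neq\emptyset}(-1)^{|J|+1}=1$, the iterated limit is $c_\B(0)/2$ times the integral in \eqref{neg}. So $I_N<0$ if $n$ is large and $\rho$ is then chosen small enough. \qed

\subsection{Comments}

\subsubsection{A check of the constants}
For $d=2$, letting $z\to\infty$ in \eqref{f3} gives $c_\B(s)=\frac2\pi u\coth u$. The coefficient for two distant unit discs is therefore
\[
\frac12\int_0^1c_\B(s)^2\,ds=\frac2{\pi^2}\int_0^\infty\frac{u^2}{\sinh^2u}\,du=\frac13 .
\]
This agrees with the value found by the replica method in \cite{AF}.

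\subsubsection{About the numerical evidence}
Our regions are nested over many widely separated scales, and we have not tried to optimize them. There is thus no conflict with the computations of \cite{ABC,ABLV}. The theorem does not decide whether \eqref{conj} holds for restricted classes of regions, such as convex ones. We also do not address the other conjecture of \cite{ABLV}, which compares the scalar field with the free fermion.

\section{R\'enyi entropies and a parity condition}\label{S3}

\subsection{Harmonic lattices, and statement of Theorem \ref{renyi}}

Let $\Lambda$ be a finite set, and let $L$ be a positive definite symmetric matrix indexed by $\Lambda$ with non-positive off-diagonal entries. A lattice Laplacian with a mass or with Dirichlet boundary conditions is an example. We consider the ground state of $\frac12(\pi\cdot\pi+\phi\cdot L\phi)$. Let $S_n(A)$ be the R\'enyi entropy of index $n$ of its restriction to $A\subset\Lambda$. For disjoint sets $A_1,\dots,A_N$, let
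\[
I_N^{(n)}=\sum_{\emptyset\ne J\subset\{1,\dots,N\}}(-1)^{|J|+1}S_n(A_J).
\]

The matrix $W=L^{1/2}$ also has non-positive off-diagonal entries, as one sees from the binomial series for $(1-(1-\eps L))^{1/2}$ with $\eps$ small. Put $p_{xy}=-W_{xy}/\sqrt{W_{xx}W_{yy}}\ge0$ for $x\ne y$, and $p_{xx}=0$. Since $1-p$ is positive definite, the Perron--Frobenius theorem shows that $p$ has spectral radius less than $1$. We give a closed walk $\gamma=(x_0,\dots,x_l=x_0)$ the usual loop weight $\mu(\gamma)=l^{-1}\prod_ip_{x_{i-1}x_i}$.

Under $\mathbb P_\theta$, each step of $\gamma$ is marked independently with probability $\sin^2(\theta/2)$. Let $\mathcal N_j$ be the number of marked steps that have exactly one endpoint in $A_j$.

\begin{theorem}\label{renyi}
For all integers $n\ge2$ and $N\ge1$,
\[
I_N^{(n)}=\frac{2^{N-1}}{n-1}\sum_{k=1}^{n-1}\sum_\gamma\mu(\gamma)\,\mathbb P_{\pi k/n}\big[\mathcal N_1,\dots,\mathcal N_N\text{ are all odd}\big]\ \ge\ 0 .
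\]
\end{theorem}

The inequality passes to any infinite-volume or continuum limit of these quantities. For $n=2$, a description of R\'enyi informations in terms of closed polymers was given by Maghrebi \cite{Mag}. The last step of the proof turns a sum over signs into a parity constraint. This is the device behind the random current expansion of the Ising model \cite{GHS}. Lehmkuehler, Qian and Werner \cite{LQW} use it in the same way for Brownian excursions that join several boundary arcs.

\subsection{Proof of Theorem \ref{renyi}}

Let $X=(W^{-1})_{AA}$ and $Y=W_{AA}$. The entropy $S_n(A)$ is the sum, over the eigenvalues $\nu^2$ of $XY$, of
\[
\frac1{n-1}\log\Big[\Big(\frac{\nu+1}2\Big)^n-\Big(\frac{\nu-1}2\Big)^n\Big]=\frac1{2(n-1)}\sum_{k=1}^{n-1}\log\big(\nu^2\sin^2\theta_k+\cos^2\theta_k\big),
\]
where $\theta_k=\pi k/n$. The equality is obtained by factorizing over the $n$-th roots of unity.

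Fix $\theta=\theta_k$ and put $q=\cos\theta$. We have $X^{-1}=Y-Z$ with $Z=W_{AA^c}(W_{A^cA^c})^{-1}W_{A^cA}$, so that
\[
\det\big((1-q^2)XY+q^2\big)=\frac{\det(Y-q^2Z)}{\det(Y-Z)}=\frac{\det W^{A,q}}{\det W}.
\]
Here $W^{A,q}$ is obtained from $W$ by multiplying all entries between $A$ and $A^c$ by $q$. Expanding the logarithms of the two determinants in traces gives
\[
\log\frac{\det W^{A,q}}{\det W}=\sum_\gamma\mu(\gamma)\big(1-q^{\,\mathrm{cr}_A(\gamma)}\big),
\]
where $\mathrm{cr}_A(\gamma)$ is the number of steps of $\gamma$ with exactly one endpoint in $A$. The series converges absolutely.

A step is marked with probability $(1-q)/2$, and the number of marked steps with exactly one endpoint in $A_J$ has the parity of $\sum_{j\in J}\mathcal N_j$. Hence $q^{\,\mathrm{cr}_{A_J}(\gamma)}=\mathbb E_\theta\big[\prod_{j\in J}(-1)^{\mathcal N_j}\big]$, and
\[
\sum_{J\ne\emptyset}(-1)^{|J|+1}\big(1-q^{\,\mathrm{cr}_{A_J}(\gamma)}\big)=\mathbb E_\theta\Big[\prod_{j=1}^N\big(1-(-1)^{\mathcal N_j}\big)\Big]=2^N\,\mathbb P_\theta\big[\text{all }\mathcal N_j\text{ are odd}\big].
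\]
Summing over $\gamma$ and $k$ concludes the proof. \qed

\medbreak
The two theorems concern the same determinant $\det(XY-s^2)$. Integer R\'enyi entropies evaluate it at the imaginary points $s=i\cot\theta_k$, where a loop pays a factor $q^2\in[0,1)$ for each visit to a region. The von Neumann entropy integrates it over real $s=\tanh u$, where this factor becomes $-\sinh^2u$ and the probabilistic interpretation is lost.

\end{document}
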